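\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\intv}{\mathbb{I}}
\newcommand{\Gf}[1]{\vec{G}_{#1}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Off}{Off}
\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator{\Cech}{\check{C}ech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bary}{bar}

\title{Every 2D Persistence Module is a Restriction of the Homology of Some Point Cloud in $\R^3$}
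\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchet and Escolar showed that indecomposable $2$D persistence modules can have arbitrary line restrictions. One may still hope that the modules produced by low-dimensional data are simple. We prove that they are not. Over any prime field, every $2$D persistence module on a finite grid is a restriction of the first homology of the multicover bifiltration of a point cloud in $\R^3$, and remains so when the points are perturbed. The dimension three is optimal. As consequences, the modules of point clouds in $\R^3$ are dense in the interleaving distance after a logarithmic change of coordinates, and a Poisson point process almost surely contains every module. We also settle the case of clustering with rational coefficients: a module is a summand of a restriction of the zeroth homology of a planar point set filtered by radius and by a function if and only if its maps in the radius direction are surjective. This last statement fails over $\F_2$.
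\end{abstract}

\noindent\textbf{Keywords} Representation theory, Multidimensional persistence, Multicover bifiltration\\
\textbf{Mathematics Subject Classification (2020)} 55N31, 16G20

\section{Introduction}

Persistent homology \cite{ELZ} owes much of its success to the decomposition of $1$D persistence modules into intervals. With two parameters this is lost. The commutative grid is of wild representation type, and no discrete invariant classifies its indecomposables \cite{CZ}. Tools such as that of Lesnick and Wright \cite{LW} therefore display a $2$D persistence module through its restrictions to lines.

Buchet and Escolar \cite{BE19} proved that indecomposability puts no constraint on such a restriction. Their theorem was extended to more parameters in \cite{Moore,BE20}, and Bauer and Scoccola \cite{BS} proved that indecomposables are dense in the interleaving distance. These results concern abstract modules. The modules met in practice come from a few standard constructions, often applied to points in the plane or in space. It is thus natural to ask which indecomposables these constructions produce. If there were few, wildness could be ignored in applications.

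Several partial answers are known. Carlsson and Zomorodian \cite{CZ} realize every module over a prime field by an abstract multifiltered complex. Buchet and Escolar \cite{BE18} realize a particular family of indecomposables of unbounded dimension by points in $\R^3$. Alonso, Kerber and Skraba \cite{AKS} show that summands other than intervals occur in large random point clouds. In degree zero, Bauer, Botnan, Oppermann and Steen \cite{BBOS20} study the modules that are surjective in one direction, as those coming from filtered hierarchical clustering are, and show that this class is wild on large grids. Which modules are actually summands of zeroth homology is investigated in \cite{BBP} and, mainly over finite fields, in \cite{BBOS25}.

Our main result says that everything occurs, already in $\R^3$, and for a bifiltration that depends on nothing but the points. Definitions are in Section~\ref{sec:background}.

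\begin{theorem}\label{thm:main}
Let $K$ be $\Q$ or $\F_p$, let $d\geq1$, and let $M\in\rep\Gf{h,w}$. There are a point cloud $P$ in $\R^{d+2}$, radii $r_0<\dots<r_{h-1}$ and integers $k_0>\dots>k_{w-1}\geq1$ such that $M$ is isomorphic to the module
\[
(j,i)\longmapsto H_d(\Cov_P(r_j,k_i);K).
\]
With the same radii and integers, this holds for every point cloud sufficiently close to $P$.
\end{theorem}

The restriction to prime fields is necessary, since homology with coefficients in any field is obtained from the prime field by extending scalars. The ambient dimension is optimal for every $d\ge1$. The theorem also depends on the number of parameters: we give a $4$D module that is not the first homology of any filtration of $\R^3$ by compact polyhedra. The proof starts from the stacking of rows and the matrix formalism used in \cite{BE19}, and realizes each matrix by an embedding of one $3$-ball in another.

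In degree zero there is an evident constraint, because increasing the radius creates no new component. Over $\Q$ it turns out to be the only one.

\begin{theorem}\label{thm:zero}
Let $K=\Q$ and $M\in\rep\Gf{h,w}$. The following are equivalent.
\begin{enumerate}
\item All the maps $M(j,i)\to M(j+1,i)$ are surjective.
\item $M$ is a direct summand of a grid restriction of $H_0(\Off_{P,g})$ for some finite set $P\subset\R^2$ and some function $g:P\to\R$.
\end{enumerate}
\end{theorem}

Thus the whole class of \cite{BBOS20} arises from clustering points in the plane. The proof rests on a substitute for the logarithm among Laurent polynomials, and the conclusion is false over $\F_2$. To our knowledge, both theorems are new.

Sections~\ref{sec:background} and~\ref{sec:tools} contain definitions and tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In Section~\ref{sec:consequences} we treat other bifiltrations, prove the density statement, and show that the result is sharp. Section~\ref{sec:all} is about random point clouds, and Section~\ref{sec:zero} contains the proof of Theorem~\ref{thm:zero}.

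\section{Background}\label{sec:background}

\subsection{Grids and restrictions}

Throughout, $K$ is $\Q$ or $\F_p$, and homology has coefficients in $K$ unless stated otherwise. We write $[n]=\{0,\dots,n-1\}$, and $\Gf{h,w}$ for the poset $[h]\times[w]$. The category $\rep\Gf{h,w}$ consists of the functors from $\Gf{h,w}$ to finite-dimensional $K$-vector spaces. The point $(j,i)$ lies in \emph{row} $j$ and \emph{column} $i$.

A \emph{grid restriction} of a module indexed by a product of two totally ordered sets is its restriction to a product of two finite subsets. A \emph{bifiltration} is a family of spaces that increases with both parameters. For modules indexed by $\R^2$, an \emph{$\varepsilon$-interleaving} is a pair of natural maps $M(u)\to M'(u+(\varepsilon,\varepsilon))$ and $M'(u)\to M(u+(\varepsilon,\varepsilon))$ whose two composites are structure maps.

\subsection{Bifiltrations of point clouds}

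For $A\subset\R^n$, let $A^r$ be the union of the closed balls of radius $r$ centered in $A$. A \emph{point cloud} is a finite tuple $P=(x_1,\dots,x_N)$ of points of $\R^n$. Repetitions are allowed, although the cloud in Theorem~\ref{thm:main} can of course be perturbed to have none.

\begin{definition}
The \emph{multicover bifiltration} \cite{Sheehy,EO} of $P$ is
\[
\Cov_P(r,k)=\{y\in\R^n : |y-x_a|\leq r\text{ for at least $k$ indices $a$}\}.
\]
It grows when $r$ increases and when $k$ decreases. The \emph{sublevel-offset bifiltration} of a finite set $P$ with a function $g:P\to\R$ is
\[
\Off_{P,g}(r,t)=\{p\in P: g(p)\leq t\}^r .
\]
\end{definition}

We use the nerve theorem in the following form \cite{BKRR}. The union of a finite indexed family of compact convex sets has the homology of its nerve, and the isomorphism is natural with respect to enlarging the sets.

We also use two standard facts of piecewise linear (PL) topology \cite{RS}. A PL disc in the interior of a $3$-manifold has a bicollar. Given two PL discs, each with a PL subdisc in its interior, any PL homeomorphism of the outer boundaries extends to a PL homeomorphism of the pairs.

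\section{Tools}\label{sec:tools}

\subsection{Stacking and elementary morphisms}

As in \cite{BE19}, we view $M\in\rep\Gf{h,w}$ as a sequence of $h$ rows, which are $1$D persistence modules, joined by morphisms. Each row is a direct sum of interval modules, which we call its \emph{bars}. The bar $\gamma=\intv[b_\gamma,e_\gamma)$ is supported on the columns $b_\gamma\leq i<e_\gamma$.

There is a nonzero morphism from a bar $\beta$ to a bar $\gamma$ exactly when
\begin{equation}\label{eq:hom}
b_\gamma\leq b_\beta<e_\gamma\leq e_\beta .
\end{equation}
In that case every morphism is a multiple of the canonical one, which is the identity on the overlap. A morphism between rows is thus a matrix $(c_{\gamma\beta})$ over $K$ that vanishes where \eqref{eq:hom} fails \cite{AEHT}.

\begin{definition}
A morphism between rows is \emph{elementary} if for each bar $\beta$ of its source there are a sign $\epsilon_\beta=\pm1$ and a set $S(\beta)$ of bars of its target, all satisfying \eqref{eq:hom}, such that $c_{\gamma\beta}=\epsilon_\beta$ for $\gamma\in S(\beta)$ and $c_{\gamma\beta}=0$ otherwise.
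\end{definition}

\begin{lemma}\label{lem:elementary}
Every $M\in\rep\Gf{h,w}$ is isomorphic to the restriction to the even rows of a module in $\rep\Gf{2h-1,w}$ in which all morphisms between consecutive rows are elementary.
\end{lemma}

\begin{proof}
We may assume that all matrix entries are integers. Over $\F_p$ we choose representatives, using $0$ for zero. Over $\Q$ we multiply each matrix by a common denominator, which does not change the isomorphism class of $M$.

Given a morphism $V\to V'$ with integer matrix $(c_{\gamma\beta})$, let $V^\circ$ have $|c_{\gamma\beta}|$ copies of $\beta$ for each pair $(\gamma,\beta)$. Map each bar $\beta$ of $V$ to the sum of all its copies. Map each copy belonging to $(\gamma,\beta)$ to $\gamma$, with the sign of $c_{\gamma\beta}$. Both morphisms are elementary, and their composite is the given one.
\end{proof}

\subsection{Sampling smooth bodies}

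A \emph{body} is a compact $n$-dimensional submanifold $Y\subset\R^n$ with smooth boundary. We call $\tau>0$ \emph{admissible} for $Y$ if two conditions hold. First, points at distance less than $\tau$ from $Y$ have a unique nearest point in $Y$. Second, for every $x\in\partial Y$ with outer unit normal $u$, the open ball of radius $\tau$ centered at $x+\tau u$ misses $Y$. All small $\tau$ are admissible, and every $\tau$ is admissible for a round ball.

The next lemma is a version for bodies of an argument of Niyogi, Smale and Weinberger \cite{NSW}.

\begin{lemma}\label{lem:offset}
Let $\tau$ be admissible for $Y$, and let $D$ be finite with $D\subset Y\subset D^\delta$. If $2\delta\leq r\leq\tau/4$, then $Y$ is a deformation retract of $D^r$.
\end{lemma}

\begin{proof}
Let $y\in D^r\setminus Y$, and choose $p\in D$ with $|y-p|\leq r$. Write $y=x+\ell u$, where $x$ is the nearest point of $Y$, $u$ is the outer unit normal at $x$, and $0<\ell\leq r$. As $x$ depends continuously on $y$, it suffices to show that $x+tu\in D^r$ for $0\leq t\leq\ell$.

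For $t\leq r/2$ this follows from $x\in D^\delta$. Next, $|p-x-\tau u|\geq\tau$ and $|p-x|\leq2r$ give
\[
\langle u,p-x\rangle\leq\frac{|p-x|^2}{2\tau}\leq\frac r2 .
\]
Hence $|x+tu-p|$ is nondecreasing for $t\geq r/2$, and is at most $|y-p|\leq r$ when $r/2\le t\leq\ell$.
\end{proof}

We have to sample several bodies at once, with every sample point clearly inside or clearly outside each of them.

\begin{lemma}\label{lem:lattice}
Let $(Y_q)$ be a finite family of bodies, let $\Gamma=\bigcup_q\partial Y_q$, and put
\[
L(s)=\{p\in s\Z^n:\dist(p,\Gamma)\geq s\}.
\]
There is a constant $C$ such that $Y_q\subset(L(s)\cap Y_q)^{Cs}$ for all $q$ and all sufficiently small $s>0$.
\end{lemma}

\begin{proof}
Fix a large $C$, and let $s$ be small in terms of $C$. Every $x\in Y_q$ lies in a ball $B\subset Y_q$ of radius $Cs/2$. This ball contains at least $c_1C^n$ points of $s\Z^n$. At this scale each of the finitely many hypersurfaces $\partial Y_{q'}$ is nearly flat, so at most $c_2C^{n-1}$ of these points are within $s$ of $\Gamma$. The constants $c_1,c_2>0$ depend only on $n$ and the number of bodies. If $C>c_2/c_1$, then $B$ meets $L(s)$.
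\end{proof}

\section{Main Construction}\label{sec:main}

We first attach a filtered $3$-ball to a row $V$ with bars $\gamma=1,\dots,m$. In the plane, consider the \emph{base} $B=[0,2m+1]\times[-3,0]$ and the \emph{petals} $\Delta_\gamma=[2\gamma-1,2\gamma]\times[0,1]$. The \emph{hole} $O_\gamma$ is the open square of side $1/2$ concentric with $\Delta_\gamma$, and $A_\gamma=\Delta_\gamma\setminus O_\gamma$. The \emph{flower} of $V$ is the disc $\Sigma=B\cup\bigcup_\gamma\Delta_\gamma$, filtered by
\[
\Sigma(i)=B\ \cup\bigcup_{b_\gamma\leq i}A_\gamma\ \cup\bigcup_{e_\gamma\leq i}\Delta_\gamma .
\]
Put $F=\Sigma\times[0,1]$ and $F(i)=\Sigma(i)\times[0,1]$.

The counterclockwise loops $\partial O_\gamma$ with $b_\gamma\leq i<e_\gamma$ form a basis of $H_1(F(i))$. This identifies $i\mapsto H_1(F(i))$ with $V$. The coordinates of a cycle in this basis are the winding numbers of its planar projection around the centers of these holes.

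\begin{lemma}[Nesting]\label{lem:nesting}
Let $\phi:V'\to V$ be elementary, and let $F'$ and $F$ be the corresponding filtered balls. There is a PL embedding $F'\to F$ that maps $F'(i)$ into $F(i)$ for every $i$ and induces $\phi$ on $H_1$.
\end{lemma}

We prove this lemma after the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The construction has five parts: nesting, smoothing, sampling, weighing and perturbing. Put $n=d+2$.

\paragraph{Nesting}
Apply Lemma~\ref{lem:elementary}, and then Lemma~\ref{lem:nesting} to each pair of consecutive rows. Composing the embeddings places the ball of every row inside the ball of the last row, which lies in $\R^3$. Keeping the even rows, we get a bifiltration by compact polyhedra whose first homology is $M$. Suspending it $d-1$ times, with the same two apexes for all its spaces at each step, gives a bifiltration $(X_q)_{q\in\Gf{h,w}}$ by compact polyhedra in $\R^n$ with $H_d(X)\cong M$.

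\paragraph{Smoothing}
A compact polyhedron has arbitrarily small neighborhoods that are bodies and deformation retract onto it \cite{Hirsch}. Going through the grid from larger to smaller elements, choose such a neighborhood $Y_q$ of $X_q$ inside the interior of $Y_{q'}$ for all $q'>q$. Then $Y$ is a bifiltration, and the inclusions $X_q\subset Y_q$ give $H_d(Y)\cong M$. Let $\tau$ be admissible for all the $Y_q$, and let $C$ be given by Lemma~\ref{lem:lattice}.

\paragraph{Sampling}
Each row is sampled at its own scale. Let $\lambda$ be a large integer, put $s_j=\lambda^{j-h}$ for $0\le j\le h$, and define
\[
P_i=\bigcup_{j\in[h]}\bigl(L(s_j)\cap Y_{j,i}\bigr).
\]
Then $P_0\subset P_1\subset\dots\subset P_{w-1}$. We call a radius $r$ \emph{good for row $j$} if
\[
2Cs_j\leq r<\min(s_{j+1}/2,\ \tau/4).
\]
For large $\lambda$, Lemma~\ref{lem:lattice} applies to $s_0,\dots,s_{h-1}$, and all radii between $\sqrt\lambda\,s_j$ and $8\sqrt\lambda\,s_j$ are good for row $j$.

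Let $r$ be good for row $j$, and put $D=P_i\cap Y_{j,i}$. By Lemmas~\ref{lem:lattice} and~\ref{lem:offset}, $D^r$ deformation retracts onto $Y_{j,i}$. A point $p\in P_i\setminus D$ must come from a row $j'>j$. It therefore lies in $s_{j+1}\Z^n$, and its distance to $\Gamma$, hence to $Y_{j,i}$, is at least $s_{j+1}>2r$. So the ball of radius $r$ around $p$ is a connected component of $P_i^r$. Since $d\geq1$, we conclude that
\begin{equation}\label{eq:good}
Y_{j,i}\subset P_i^r\ \text{ induces an isomorphism on $H_d$ if $r$ is good for row $j$.}
\end{equation}
These isomorphisms are induced by inclusions, so they are natural in $(j,i)$.

\paragraph{Weighing}
Let $\mu=|P_{w-1}|+1$ and $k_i=\mu^{w-1-i}$. The cloud $P$ consists of the points of $P_{w-1}$, where a point that first appears in $P_i$ is repeated $k_i$ times. A ball that contains a point of $P_i$ contains at least $k_i$ points of $P$. Any other ball contains at most $(\mu-1)k_i/\mu<k_i$ of them. Hence
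\begin{equation}\label{eq:weights}
\Cov_P(r,k_i)=P_i^r\qquad\text{for all $r$ and $i$}.
\end{equation}
Together with \eqref{eq:good}, this gives the required isomorphism for any choice of radii $r_j$ good for their rows.

\paragraph{Perturbing}
Write $P=(x_1,\dots,x_N)$. For nonempty $\sigma\subset\{1,\dots,N\}$, let $\rho(\sigma)$ be the radius of the smallest ball containing the points $x_a$ with $a\in\sigma$. Choose the $r_j$ different from all the $\rho(\sigma)$.

The space $\Cov_P(r,k)$ is the union of the convex sets $\bigcap_{a\in\sigma}\{x_a\}^r$ with $|\sigma|\geq k$. A collection of these sets has a common point exactly when the union $\sigma$ of their index sets satisfies $\rho(\sigma)\leq r$. The numbers $\rho(\sigma)$ depend continuously on $P$. So the nerves at the grid points $(r_j,k_i)$ do not change under small perturbations of $P$, and by the nerve theorem neither does the module.
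\end{proof}

It remains to nest the flowers.

\begin{proof}[Proof of Lemma~\ref{lem:nesting}]
Primed symbols refer to the flower of $V'$. We first embed the disc $\Sigma'$ in the interior of $F$.

For a bar $\beta$ of $V'$, define the \emph{comb}
\[
C_\beta=[\tfrac14,2m+\tfrac34]\times[-1,-\tfrac12]\ \cup\bigcup_{\gamma\in S(\beta)}[2\gamma-\tfrac78,2\gamma-\tfrac18]\times[-\tfrac12,\tfrac78].
\]
Let $C_\beta^\circ$ be the set of points at $\ell^\infty$-distance more than $1/16$ from the complement of $C_\beta$. It is a slightly thinner open comb. It contains the closures of the holes $O_\gamma$ with $\gamma\in S(\beta)$ and misses all other holes. We have
\begin{equation}\label{eq:comb}
C_\beta\subset\operatorname{int}\Bigl(B\cup\bigcup_{\gamma\in S(\beta)}\Delta_\gamma\Bigr),
\qquad
C_\beta\setminus C_\beta^\circ\subset\operatorname{int}\Bigl(B\cup\bigcup_{\gamma\in S(\beta)}A_\gamma\Bigr).
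\end{equation}
Place the combs horizontally at distinct heights $z_\beta\in(0,1)$. They are then disjoint.

Map the base $B'$ onto $[\frac14,2m+\frac34]\times[-\frac52,-2]\times\{\frac12\}$ by rescaling the two coordinates. The edges along which the petals $\Delta'_\beta$ are attached become disjoint segments in the plane $y=-2$. Choose disjoint intervals $J_\beta$ around their $x$-ranges. Inside the box $J_\beta\times[-2,-1]\times(0,1)$, join the segment of $\beta$ to the bottom edge of $C_\beta$ by a PL band that meets the planes $y=-2$ and $y=-1$ only at its ends. The band and the comb form a disc. Map $\Delta'_\beta$ onto this disc by a PL homeomorphism that extends the map on the attaching edge and sends $O'_\beta$ onto $C_\beta^\circ$. Putting a half-twist in the band reverses the orientation of the image of $\partial O'_\beta$. We choose the band so that this image is counterclockwise if $\epsilon_\beta=1$ and clockwise if $\epsilon_\beta=-1$.

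This defines a PL embedding of $\Sigma'$. The image of $B'$ and all the bands lie in the interior of $B\times[0,1]$. If $b_\beta\leq i$, then $b_\gamma\leq i$ for all $\gamma\in S(\beta)$ by \eqref{eq:hom}. Likewise, $e_\beta\leq i$ implies $e_\gamma\leq i$. By \eqref{eq:comb}, the embedding therefore maps $\Sigma'(i)$ into the interior of $F(i)$.

The image of $\partial O'_\beta$ winds $\epsilon_\beta$ times around the holes with $\gamma\in S(\beta)$, and zero times around the others. So the induced map on $H_1$ is $\phi$.

Finally, a bicollar extends the embedding to $F'=\Sigma'\times[0,1]$. By compactness, a thin enough bicollar maps $F'(i)$ into $F(i)$ for all $i$.
\end{proof}

\section{Consequences on modules from data}\label{sec:consequences}

\subsection{Other bifiltrations}

Let $\Rips(Q,2r)$ be the complex of subsets of $Q$ of diameter at most $2r$. The \emph{function-Rips} bifiltration applies it to the sublevel sets of a function. The \emph{degree-Rips} bifiltration \cite{LW} applies it to the points of $P$ that have at least $k$ points of $P$ within distance $2r$.

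\begin{corollary}
Let $d\geq1$ and $M\in\rep\Gf{h,w}$. Then $M$ is isomorphic to a grid restriction of $H_d$ of a sublevel-offset bifiltration in $\R^{d+2}$. It is a direct summand of a grid restriction of $H_d$ of a function-Rips bifiltration, and of a degree-Rips bifiltration, of points in $\R^{d+2}$.
\end{corollary}

\begin{proof}
Keep the notation of Section~\ref{sec:main}. Let $g(p)$ be the first $i$ with $p\in P_i$, and let $r_j=\sqrt\lambda\,s_j$. The first claim is \eqref{eq:good}.

Let $Q_{j,i}$ be the vertex set at $(r_j,k_i)$ of the degree-Rips bifiltration of $P$, or put $Q_{j,i}=P_i$ in the function-Rips case. The count that proved \eqref{eq:weights} gives $P_i\subset Q_{j,i}\subset P_i^{2r_j}$. Writing $\Cech(Q,r)$ for the nerve of the balls of radius $r$ around $Q$, we have
\[
\Cech(P_i,r_j)\subset\Rips(Q_{j,i},2r_j)\subset\Cech(Q_{j,i},2r_j),
\qquad Q_{j,i}^{2r_j}\subset P_i^{4r_j}.
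\]
By the nerve theorem, the map $H_d(P_i^{r_j})\to H_d(P_i^{4r_j})$ factors naturally through the homology of the Rips complex. Both radii are good, so this map is an isomorphism between two copies of $M$.
\end{proof}

\subsection{Density}

Theorem~\ref{thm:main} concerns a restriction of the multicover module. In logarithmic coordinates we can control the entire module.

\begin{theorem}\label{thm:dense}
Let $M$ be a pointwise finite-dimensional module over $\R^2$ with bounded support, and let $d\geq1$ and $\varepsilon>0$. There are a point cloud $P$ in $\R^{d+2}$, an increasing affine function $\alpha$ and a decreasing affine function $\beta$ such that $M$ is $\varepsilon$-interleaved with
\[
M'(x,y)=H_d\bigl(\Cov_P(e^{\alpha(x)},e^{\beta(y)})\bigr).
\]
\end{theorem}

\begin{proof}
After a translation, $M(j\varepsilon,i\varepsilon)$ vanishes unless $0\leq j\leq h-2$ and $0\leq i\leq w-2$. Apply the construction to the resulting module on $\Gf{h,w}$. Its last row is zero, so we may take all the bodies $Y_{h-1,i}$ to be one large round ball. Put
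\[
e^{\alpha(x)}=\lambda^{x/\varepsilon+1/2-h},\qquad e^{\beta(y)}=\mu^{w-1-y/\varepsilon}.
\]
By \eqref{eq:good} and \eqref{eq:weights}, $M$ and $M'$ are isomorphic on the points $(j\varepsilon,i\varepsilon)$ with $(j,i)\in\Gf{h,w}$.

The module $M'$ vanishes at all other points of $\varepsilon\Z^2$. For $i<0$ the space is empty. For $i\geq w$ it is the same as for $i=w-1$. For $j<0$ it is a disjoint union of balls, since the radius is less than $s_0/2$. For $j\geq h$ and $i\ge0$ it is contractible by Lemma~\ref{lem:offset}, since every $\tau$ is admissible for a round ball.

So $M$ and $M'$ have isomorphic restrictions to $\varepsilon\Z^2$. Let $\lceil u\rceil$ be the least point of this grid above $u$. The maps $M(u)\to M(\lceil u\rceil)\cong M'(\lceil u\rceil)\to M'(u+(\varepsilon,\varepsilon))$ and their counterparts form an $\varepsilon$-interleaving.
\end{proof}

\subsection{Minimality}

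\begin{proposition}
Let $d\geq1$. Some indecomposable $M\in\rep\Gf{3,3}$ is not a direct summand of $H_d(X)$ for any bifiltration $X$ by compact semialgebraic subsets of $\R^{d+1}$.
\end{proposition}

\begin{proof}
Let $M$ be generated by $K^2$ at $(0,0)$, with three distinct lines killed at $(0,2)$, $(1,1)$ and $(2,0)$. An endomorphism preserves the three lines and is thus a scalar, so $M$ is indecomposable.

By Alexander duality, $H_d(X_q)$ is the space of locally constant functions on $\R^{d+1}\setminus X_q$ that vanish on the unbounded component, and the structure maps are restrictions. The kernel of each structure map is therefore spanned by indicator functions of components. So the kernels of the maps leaving $(0,0)$ generate a distributive lattice. This property passes to direct summands, and three distinct lines in a plane do not have it.
\end{proof}

Lemma~\ref{lem:elementary} shows in particular that every $2$D module over $\F_p$ lifts to $\Z$. Such a lift is needed for any realization in $\R^3$, and with more parameters it may not exist.

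\begin{proposition}\label{prop:four}
For every prime $p$, some module over $\F_p$ on a finite $4$D grid is not isomorphic to $H_1(X;\F_p)$ for any filtration $X$ by compact polyhedra in $\R^3$.
\end{proposition}

\begin{proof}
Let $U_1,\dots,U_N$ be the lines and $W_1,\dots,W_N$ the planes through the origin in $\F_p^3$. Write $a'=N+1-a$. For $x\in\{1,\dots,N\}^4$, let $U_x$ be the sum of the $U_a$ with $(a,a')\leq(x_1,x_2)$. Let $W_x$ be the intersection of the $W_b$ with $(x_3,x_4)\leq(b,b')$, where an empty intersection is $\F_p^3$. Both increase with $x$, so $M(x)=(U_x+W_x)/W_x$ is a module. The chain
\[
(a,a',1,1)\leq(N,N,1,1)\leq(N,N,b,b')
\]
carries the maps $U_a\to\F_p^3\to\F_p^3/W_b$. If $U_a\subset W_b$, then $M$ vanishes at $(a,a',b,b')$, which lies between the two ends of this chain.

Suppose that $M\cong H_1(X;\F_p)$. By Alexander duality each $H_1(X_x;\Z)$ is free, and its reduction modulo $p$ is $M(x)$. We obtain vectors in $\Z^3$ that lift generators of the $U_a$, and functionals that lift equations of the $W_b$. If $U_a\subset W_b$, the functional vanishes on the vector, because the composite factors through a free group of rank zero.

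This gives $N$ distinct points of the real projective plane, not all collinear, such that the line through any two contains a third. That contradicts the Sylvester--Gallai theorem.
\end{proof}

\section{A point cloud to contain them all}\label{sec:all}

Buchet and Escolar build a single indecomposable that contains every finite $1$D module. A similar object exists here, and it can be chosen at random. The argument by isolated patterns is the one used in \cite{AKS}.

\begin{theorem}
Let $d\geq1$, and let $\Pi$ be a homogeneous Poisson point process in $\R^{d+2}$. Almost surely, for all $h,w$ and every $M\in\rep\Gf{h,w}$, some grid restriction of $H_d(\Cov_\Pi)$ has a direct summand isomorphic to a direct sum of infinitely many copies of $M$.
\end{theorem}

\begin{proof}
Fix $M$. Theorem~\ref{thm:main} provides a grid and a nonempty open set $\mathcal O$ of $N$-point clouds that realize $M$ on it. We may assume that these clouds lie in a fixed ball. Enlarge its radius by $2r_{h-1}+1$ to get a ball $B$. With positive probability, $\Pi\cap B$ consists of exactly $N$ points that form, in some order, a cloud in $\mathcal O$.

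The corresponding events for disjoint translates of $B$ are independent, so almost surely infinitely many of them occur. At all radii of the grid, the balls around such a cloud are separated from those around the rest of $\Pi$. Each of these clouds thus contributes its own summand $M$. Finally, there are only countably many isomorphism classes of modules on finite grids over $K$.
\end{proof}

\section{Degree zero}\label{sec:zero}

For a set $S$, let $K[S]$ be the vector space with basis $S$. If $S$ is a subset of a vector space, we have the \emph{barycenter} map $\bary$, which is linear and sends each basis element to the corresponding vector. As in \cite{BBOS25}, realizing $M$ as a summand of zeroth homology comes down to finding a natural linear section of $\bary:K[M]\to M$.

Let $u_1,\dots,u_n$ be the standard basis of $\Z^n$. We identify $\Q[\Z^n]$ with $R_n=\Q[t_1^{\pm1},\dots,t_n^{\pm1}]$, so that $\bary(t^v)=v$. Note that
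\begin{equation}\label{eq:bar}
\bary\bigl((t^v-1)f\bigr)=f(1,\dots,1)\,v\qquad\text{for $f\in R_n$}.
\end{equation}
The map $v\mapsto\log t^v$ is linear, and $\log t^v$ is divisible by $t^v-1$, but it is only a formal power series. For finitely many $v$, it can be imitated by Laurent polynomials.

\begin{lemma}[Polynomial logarithm]\label{lem:log}
Let $E\subset\Z^n\setminus\{0\}$ be finite. There is a linear map $s:\Q^n\to R_n$ such that
\begin{enumerate}
\item $s(u_a)\in R_a$ for $a=1,\dots,n$;
\item $t^v-1$ divides $s(v)$ for every $v\in E$;
\item $\bary(s(v))=v$ for every $v\in\Q^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. Replacing an element of $E$ by a nonzero integer multiple only strengthens the second condition. For $n=1$ we may thus assume that $E=\{Nu_1\}$ with $N>0$, and take $s(u_1)=(t_1^N-1)/N$.

Let $n\geq2$. We may assume that the elements of $E$ outside $\Z^{n-1}$ are $Nu_n-v_a$ for $a=1,\dots,l$, where $N>0$, $l\geq2$, and the $v_a\in\Z^{n-1}$ are distinct. By induction, define $s$ on $\Q^{n-1}$ for the set consisting of $E\cap\Z^{n-1}$ and all differences $v_a-v_b$ with $a\neq b$. Put $R=R_{n-1}$. Let $f(z)$ be the polynomial of degree less than $l$ over the fraction field of $R$ with
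\[
f(t^{v_a})=s(v_a)\qquad(a=1,\dots,l).
\]

\paragraph{The coefficients of $f$ lie in $R$.}
Since $R$ is a unique factorization domain, it suffices to show, for each prime element $\pi$, that they lie in the completion $\widehat R$ of the localization $R_{(\pi)}$. It is enough to find some polynomial over $\widehat R$ with the required values, because $f$ is its remainder modulo the monic polynomial $\prod_a(z-t^{v_a})$.

Group the nodes $t^{v_a}$ by their residues modulo $\pi$. The products of the factors $z-t^{v_a}$ over different groups are comaximal in $\widehat R[z]$. By the Chinese remainder theorem we may treat one group at a time. A group with one node poses no problem, so consider a larger one, say containing $t^{v_1}$.

The vectors $v$ with $t^v\equiv1\pmod\pi$ form a subgroup of rank at most one, since two independent equations $t^v=t^{v'}=1$ define a variety of codimension two. So the differences $v_a-v_b$ within our group generate a cyclic group $\Z v$. Write $v_a=v_1+m_av$.

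Both $t^v-1$ and $s(v)$ are divisible by $\pi$; for $s(v)$ this holds because $v$ is an integer combination of these differences. Moreover, $t^v-1$ is squarefree. It is therefore a uniformizer of $\widehat R$, and so is $\log t^v=\sum_{k\geq1}(-1)^{k-1}(t^v-1)^k/k$. Consequently
\[
\Phi(y)=s(v_1)+\frac{s(v)}{\log t^v}\,\log(1+y)
\]
belongs to $\widehat R[[y]]$. At $y_a=t^{m_av}-1\in\pi\widehat R$ it takes the value $s(v_1)+m_as(v)=s(v_a)$. By Weierstrass division by $\prod_a(y-y_a)$, some polynomial over $\widehat R$ takes the same values. Substituting $y=zt^{-v_1}-1$ gives the polynomial we need.

\paragraph{Extending $s$.}
Put $s(u_n)=f(t_n^N)/N$. Then $s(Nu_n-v_a)=f(t_n^N)-f(t^{v_a})$ is divisible by $t_n^N-t^{v_a}$, which is $t^{Nu_n-v_a}-1$ times a unit. This proves the second condition. By \eqref{eq:bar} and induction, the vector
\[
\bary(s(Nu_n))-Nu_n=\bary(s(Nu_n-v_a))-(Nu_n-v_a)
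\]
is a multiple of $Nu_n-v_a$ for every $a$. The vectors $Nu_n-v_1$ and $Nu_n-v_2$ are independent, so this vector is zero. This proves the third condition.
\end{proof}

The geometric part is a planar analogue of nesting.

\begin{lemma}\label{lem:planar}
For every functor $S$ from $\Gf{h,w}$ to finite sets, there is a bifiltration $X$ of the plane by finite disjoint unions of closed PL discs with $\pi_0(X)\cong S$.
\end{lemma}

\begin{proof}
We build the rows in decreasing order, and each row from left to right, keeping $X_{j,i}$ in the interior of $X_{j+1,i}$. To start, let $X_{h,i}$ be a fixed square and $X_{j,-1}=\emptyset$.

To construct $X_{j,i}$, begin with $X_{j,i-1}$. Each $\sigma\in S_{j,i}$ determines a disc $\Delta$ of $X_{j+1,i}$. By commutativity, the discs of $X_{j,i-1}$ whose labels map to $\sigma$ all lie in the interior of $\Delta$. Add a small new disc for $\sigma$ in $\Delta$, and join it to these discs by bands, one at a time. The complement of finitely many disjoint closed discs in an open disc is connected. Each band can therefore be chosen in $\Delta$ and away from all other discs, and it merges two discs into one.
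\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Every component of $\Off_{P,g}(r,t)$ contains a point $p\in P$ with $g(p)\leq t$. So the maps in the radius direction are surjective on $H_0$, and on its summands. For the converse, assume the first condition and that $M\ne0$.

\paragraph{From modules to sets}
Put $V_i=\bigoplus_{i'\leq i}M(0,i')$. The structure maps give compatible surjections $V_i\to M(j,i)$. Let $W_{j,i}$ be their kernels. Identify $V_{w-1}$ with $\Q^n$ so that each $V_i$ is spanned by an initial segment of the basis. Apply Lemma~\ref{lem:log} to a set $E$ that contains a spanning set of every $W_{j,i}$.

By the first condition of the lemma, $s$ maps $V_i$ into the subring $\Q[\Z^n\cap V_i]$. Let $S_{j,i}\subset M(j,i)$ be the image of the set of exponents occurring in the $s(u_a)$ with $u_a\in V_i$. Then $S$ is a functor to finite sets, and its maps $S_{j,i}\to S_{j+1,i}$ are surjective.

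For $v\in E\cap W_{j,i}$ we have $s(v)=(t^v-1)f$, where $f$ lies in the same subring. The monomials $t^{x+v}$ and $t^x$ have the same image in $\Q[M(j,i)]$, so $s(v)$ maps to zero there. Hence $s$ induces natural maps $M(j,i)\to\Q[S_{j,i}]$. They form a section of $\bary$, and so $M$ is a summand of $\Q[S]$.

\paragraph{From sets to points}
Let $X$ be given by Lemma~\ref{lem:planar}. For each $\sigma\in S_{j,i}$, choose a point $x_\sigma$ in the interior of its disc, and label it $\sigma$. Whenever $\sigma$ maps to $\sigma'$ along an edge of the grid, join $x_\sigma$ to $x_{\sigma'}$ by a polygonal arc in the disc of $\sigma'$, and label this arc $\sigma'$. We use general position: the $x_\sigma$ are distinct, each lies only on arcs ending at it, and two arcs meet in finitely many points. Let $G_j$ be the union of the points and arcs with labels in rows at most $j$.

For $j=h-1,\dots,0$, we choose a radius $r_j$, smaller than the previous one, and then the sample points of row $j$. The number $2r_j$ is taken smaller than
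\begin{itemize}
\item the distance between any two discs of the same $X_{j,i}$,
\item the distance between any two sample points already chosen, and
\item the distance from the sample points already chosen to $G_j$.
\end{itemize}
The sample points of row $j$ are the $x_\sigma$ with $\sigma$ in row $j$, and finitely many further distinct points on the arcs with labels in row $j$. The latter avoid $G_{j-1}$ and cut these arcs into pieces of length at most $r_j$.

Let $P$ be the set of all sample points. Each $p\in P$ inherits a label $\sigma_p\in S_{j_p,i_p}$, and we put $g(p)=i_p$. Write $T_{j,i}=\pi_0(\Off_{P,g}(r_j,i))$. Sending $\sigma$ to the component of $x_\sigma$ defines a map $S\to T$, which is natural because the arcs are finely sampled.

To define a retraction, use surjectivity to lift each $\sigma_p$ to an element $\tilde\sigma_p\in S_{0,i_p}$. At $(j,i)$, send each $p$ with $i_p\leq i$ to the image of $\tilde\sigma_p$ in $S_{j,i}$. Suppose that two distinct such points are within $2r_j$ of each other. By the choice of $r_j$, both belong to rows at most $j$, and they lie in the same disc of $X_{j,i}$. Both are then sent to the label of this disc. We thus get a natural map $T\to S$, and the composite $S\to T\to S$ is the identity.

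So $\Q[S]$, and with it $M$, is a summand of $\Q[T]$, which is the required grid restriction.
\end{proof}

Weighing the points as in \eqref{eq:weights} realizes the same modules as summands for multicover bifiltrations of planar point clouds. The characteristic, on the other hand, matters.

\begin{proposition}
Some $M\in\rep\Gf{7,7}$ over $\F_2$ has only surjective maps and is not a summand of $H_0$ of any bifiltration.
\end{proposition}

\begin{proof}
Let $M$ be generated by $V=\F_2^3$ at $(0,0)$, with the seven nonzero vectors killed at the seven points $(a,6-a)$. Suppose that $M$ is a summand of $\F_2[S]$ for a functor $S$ to sets. The retraction factors as $\F_2[S]\to\F_2[M]\to M$, so $\bary$ has a natural section. At $(0,0)$ this is a linear map $s:V\to\F_2[V]$ with $\bary(s(v))=v$, and $s(v)$ is a multiple of $t^v+1$ for every $v$. In particular $(t^v+1)s(v)=0$.

Put $x_a=t_a+1$, so that $\F_2[V]=\F_2[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$. Then
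\[
t^v+1=\sum_a v_ax_a+\sum_{a<b}v_av_b\,x_ax_b+v_1v_2v_3\,x_1x_2x_3 .
\]
Also, $s(v)$ is $\sum_av_ax_a$ plus terms of higher degree in $x$, whose coefficients are linear in $v$. The coefficient of $x_1x_2x_3$ in $(t^v+1)s(v)$ is thus $3v_1v_2v_3$ plus a polynomial of degree at most two in $v$. Its sum over all $v\in V$ is $1$, a contradiction.
\end{proof}

\section{Discussion}

Over a prime field, and in positive homological degree, the multicover bifiltration in codimension two excludes no $2$D persistence module. In degree zero and over $\Q$, clustering in the plane excludes only the modules that it visibly must. Any argument that such data has simple indecomposables therefore needs further assumptions on the data.

Our results are not quantitative. The scales and multiplicities in Section~\ref{sec:main} grow geometrically, the clouds are very large, and the patterns of Section~\ref{sec:all} are very rare. We do not know how small a point cloud realizing a given module can be.

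Two cases of the realization problem remain open here. Theorem~\ref{thm:main} and Proposition~\ref{prop:four} do not decide whether every $3$D module is the first homology of a filtration of $\R^3$. We also have no structural description of the summands of zeroth homology over $\F_p$, nor over $\Q$ when no surjectivity is assumed.

\end{document}
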